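# A short proof that self-avoiding polygons are exponentially rare on hyperbolic tessellations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Panagiotis proved that every regular tessellation of the hyperbolic plane has exponentially fewer self-avoiding polygons than self-avoiding walks. We give a short proof that treats all tessellations at once and estimates neither connective constant. It shows more: the walks ending at any prescribed vertex are exponentially rare, uniformly in that vertex. Together with a theorem of Madras and Wu, this gives $c_n\le M\mu_w^n$ for the two tessellations for which that bound had been left open.

## 1. Introduction

Let $d,k\ge3$ be integers with $(d-2)(k-2)>4$. Let $G=\mathcal H(d,k)$ be the graph of the tessellation of the hyperbolic plane by regular $k$-gons, with $d$ meeting at each vertex. Fix a vertex $o$. Let $c_n$ be the number of $n$-step self-avoiding walks (SAWs) from $o$, and $c_n(x,y)$ the number from $x$ to $y$. Let $p_n$ be the number of self-avoiding polygons of length $n$ through $o$. Put
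$$\mu_w=\lim_{n\to\infty}c_n^{1/n},\qquad \mu_p=\limsup_{n\to\infty}p_n^{1/n}.$$
By submultiplicativity the first limit exists, and $c_n\ge\mu_w^n\ge1$.

**Theorem 1** (Panagiotis [12]). *For every $\mathcal H(d,k)$ we have $\mu_p<\mu_w$.*

Since $p_n\le\sum_{y\sim o}c_{n-1}(o,y)$, this follows at once from the next statement, which is the one we prove.

**Theorem 2.** *For every $\mathcal H(d,k)$ there are $C<\infty$ and $0<\rho<\mu_w$ such that $c_n(x,y)\le C\rho^n$ for all $n\geq0$ and all vertices $x,y$.*

**Previous results.** Madras and Wu [10] proved both theorems for all but finitely many $(d,k)$, by comparing a spectral upper bound with a lower bound on $\mu_w$. After a correction made in [12], nine tessellations remained. Panagiotis [12] proved Theorem 1 for all nine, and Theorem 2 for all except $\mathcal H(3,7)$ and $\mathcal H(7,3)$.

His proof is again a numerical comparison. The upper bound on $\mu_p$ uses an isoperimetric inequality for inner chords and inner boundaries, a mixed percolation model, and a separate argument for $d=3$. The lower bound on $\mu_w$ uses a layer decomposition and systems of recurrences tailored to individual tessellations. I know of no other proof of Theorem 1; see [5] for a recent account of the problem.

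**What is new.** The proof below has no case distinctions, no numerical estimates of $\mu_p$ or $\mu_w$, and no percolation. It uses nothing from [10] or [12]. Besides elementary hyperbolic geometry, its only outside ingredient is Selberg's lemma. To my knowledge, Theorem 2 and Corollary 5(b) are new for $\mathcal H(3,7)$ and $\mathcal H(7,3)$. The argument is qualitative, and does not reproduce the numerical bounds or the large-$d$ asymptotics of [12].

**The idea.** An $n$-step SAW has linearly many places where it can exit to an empty half-plane. The piece between two exits is a *bridge*. At the critical weight, bridges define a bounded operator on $\ell^2$. Cutting a walk with fixed endpoints at $j$ exits therefore costs only a constant per cut. But there are $\binom mj$ ways to choose the cuts, with $m$ of order $n$, and this gives an exponential gain.

Several ingredients have precedents. Convex hulls were applied to hyperbolic SAWs by Benjamini [2], following Benjamini and Eldan [3]. Bridges and their irreducible decomposition go back to Hammersley and Welsh [6] and Kesten [9]. The use of an $\ell^2$ operator norm is inspired by Hutchcroft [7], and Step 3 in Section 4 is a direct instance of the Kesten criterion for nonamenability [8]. Passing to a finite-index subgroup to make mirrors disjoint is a standard device; see [4, 11].

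## 2. Standard facts

We draw $G$ in $\mathbb H^2$ with geodesic edges, all of length $\lambda$. Distances are hyperbolic unless stated otherwise, and half-planes are closed. We write $|\omega|$ for the number of steps of a walk $\omega$. In statements about sets, a walk means its set of vertices. We use three facts of plane hyperbolic geometry.

- **(F1)** A compact convex polygon with $p$ corners has area less than $\pi p$ (Gauss–Bonnet).
- **(F2)** The distance to a half-plane is a convex function along each geodesic.
- **(F3)** There is $r>0$ such that, if a half-plane is at distance at least $r$ from a point $v$, then any two of its points subtend an angle less than $\pi/12$ at $v$. (The angle of parallelism tends to $0$.)

Let $\Gamma$ be the group of isometries preserving the tessellation. It is generated by three reflections, is transitive on vertices, and has finite point stabilisers. The stabiliser of a vertex is dihedral of order $2d$. Fix a reflection $s\in\Gamma$ with $so=o$, and a half-plane $H$ bounded by its mirror. Thus $o\in\partial H$, and $sH$ is the closure of the complement $H^c$.

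*Selberg's lemma* states that a finitely generated group of real matrices has a torsion-free normal subgroup of finite index (see [1] for an elementary proof). It applies to $\Gamma\subset O(2,1)$. Fix such a subgroup $N\triangleleft\Gamma$, of index $q$. Since point stabilisers are finite, $N$ acts freely on $\mathbb H^2$. Moreover,
$$\text{for }g,g'\in N,\text{ the lines }g\,\partial H\text{ and }g'\partial H\text{ are equal or disjoint.}\tag{1}$$
Indeed, the product $(gsg^{-1})(g'sg'^{-1})$ of the reflections in these lines equals $s^2=1$ modulo $N$, so it lies in $N$. If the lines meet, this product fixes a point. It is then the identity, and the lines coincide.

## 3. Every walk has many exits

An *exit* of a SAW $\omega$ is a pair $(\eta,g)$, with $g\in\Gamma$, such that

- the half-plane $gH$ is disjoint from $\omega$;
- $\eta$ is a SAW from a vertex of $\omega$ to $go$, whose intermediate vertices lie in neither $\omega$ nor $gH$.

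Two exits $(\eta,g)$ and $(\eta',g')$ are *disjoint* if the sets $\eta\cup gH$ and $\eta'\cup g'H$ are disjoint.

**Lemma 3.** *There are $\theta>0$ and $L\in\mathbb N$ such that every $n$-step SAW has at least $\theta n$ pairwise disjoint exits $(\eta,g)$ with $|\eta|\le L$.*

**Proof.** At any vertex outside the interior of $H$, some edge makes an angle at most $\pi/d\le\pi/3$ with the direction pointing straight away from $H$. By (F2), following that edge increases the distance to $H$ by at least $\lambda/2$. So there is a SAW $\sigma$ from $o$ to a vertex $a$ with $\operatorname{dist}(a,H)\ge r$, which meets $H$ only at $o$. Put $L=|\sigma|+1$, and note that $L\lambda\ge r$.

Let $\omega$ be an $n$-step SAW, and let $K$ be the convex hull of all neighbours of vertices of $\omega$. Then $K$ contains disjoint discs of a fixed small radius around the $n+1$ vertices of $\omega$. By (F1), the number of corners of $K$ is at least a constant times $n$. Each corner is a vertex of $G$ adjacent to $\omega$. Choosing greedily, we find at least $\theta n$ corners at mutual distances greater than $2L\lambda$, where $\theta>0$ depends only on $G$.

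We build an exit near each chosen corner $v$. Let $\nu$ be the outward normal at $v$ to a supporting line of $K$. The *angle* of a point $x\ne v$ will mean the angle at $v$ between $\nu$ and the direction of $x$. Points of $K\setminus\{v\}$ have angle at least $\pi/2$.

Choose $g\in\Gamma$ with $ga=v$. After composing with a rotation about $v$, we may assume that $go$ has angle at most $\pi/3$. By (F3), all points of $gH$ have angle less than $5\pi/12$, so $gH$ misses $K$. Now step from $\omega$ to $v$ and follow $g\sigma$ backwards to $go$. Let $\eta$ be the part of this walk from its last visit to $\omega$ onwards. Then $(\eta,g)$ is an exit, $|\eta|\le L$, and $\eta$ lies within distance $L\lambda$ of $v$.

Let $v'$ be another chosen corner, and let $U$ be the half-plane of points at least as close to $v'$ as to $v$. Its distance from $v$ exceeds $L\lambda$, so it misses $\eta$. It contains $v'\in K$, so by (F3) all its points have angle greater than $5\pi/12$. Hence it also misses $gH$. Thus every point of $\eta\cup gH$ is strictly closer to $v$ than to any other chosen corner, and the exits are pairwise disjoint. ∎

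## 4. Critical bridges define a bounded operator

A *bridge* is a pair $\beta=(\omega,g)$, with $g\in\Gamma$, such that

- $gH\subset H$;
- $\omega$ is a SAW of positive length from $o$ to $go$, all of whose vertices except the last lie in $H\setminus gH$.

We call $g$ the *displacement* of $\beta$, and put $|\beta|=|\omega|$. Bridges form a semigroup under concatenation:
$$(\omega,g)(\omega',g')=(\omega\text{ followed by }g\omega',\ gg').$$
Indeed, $gg'H\subset gH\subset H$, and $\omega$ stays outside $gH$ until its last vertex, while $g\omega'$ lies in $gH$.

Two disjoint exits $(\eta,g)$ and $(\eta',g')$ of a SAW $\omega$ determine a bridge. Follow $\eta$ backwards, then $\omega$, then $\eta'$. This is a SAW from $go=gso$ to $g'o$, and only its last vertex lies in $g'H$. The half-plane $gsH$ opposite to $gH$ contains both this walk and $g'H$. Applying $(gs)^{-1}$, we obtain
$$\text{a bridge with displacement }(gs)^{-1}g'.\tag{2}$$

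For functions on $\Gamma$ write $(g\phi)(x)=\phi(g^{-1}x)$ and $f*\phi=\sum_g f(g)\,g\phi$. For $f\ge0$, let $\|f\|\in[0,\infty]$ be the norm of $\phi\mapsto f*\phi$ on real $\ell^2(\Gamma)$. This norm is monotone in $f$, submultiplicative under convolution, and unchanged by left or right translation of $f$. It satisfies $\sup f\le\|f\|\le\sum f$.

Put $z=1/\mu_w\le1$, and define
$$B(g)=\sum_{\text{bridges }\beta\text{ with displacement }g}z^{|\beta|}.$$

**Proposition 4.** $\|B\|<\infty$.

**Proof.** Call a bridge an *$N$-bridge* if its displacement lies in $N$. Call an $N$-bridge *irreducible* if it is not a product of two $N$-bridges. Define $B_N$ and $I$ like $B$, summing only over $N$-bridges and irreducible $N$-bridges respectively.

*Step 1: it suffices to bound $\|B_N\|$.* For each coset of $N$ that contains the displacement of a bridge, fix one such bridge $\beta$, with displacement $h$. The map $\alpha\mapsto\alpha\beta^{q-1}$ sends the bridges with displacement in $hN$ injectively to $N$-bridges. Hence
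$$B(g)\le z^{-(q-1)|\beta|}B_N(gh^{q-1})\qquad(g\in hN).$$
So $B$ is bounded by a finite linear combination of translates of $B_N$.

*Step 2: unique factorisation.* By induction on length, every $N$-bridge is a product of irreducible ones. We claim that the walk $\omega$ of the product determines the factors.

Suppose that $\omega$ has two factorisations, with first factors $\beta,\beta'$ of displacements $g,g'$, and that $|\beta|<|\beta'|$. The walk is outside $gH$ before time $|\beta|$ and inside it from then on. The same holds for $g'H$ and $|\beta'|$. So both half-planes contain the endpoint of $\omega$, and neither contains $o$.

Two half-planes with equal or disjoint boundaries are disjoint, cover the plane, or are nested. By (1), $gH$ and $g'H$ must therefore be nested. Since $go\in gH\setminus g'H$, we have $g'H\subset gH$. The part of $\omega$ from $go$ to $g'o$, moved by $g^{-1}$, is then an $N$-bridge with displacement $g^{-1}g'$. This contradicts the irreducibility of $\beta'$.

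Thus the first factors have equal lengths, so $go=g'o$. As $N$ acts freely, $g=g'$ and $\beta=\beta'$. The claim follows by induction.

Consequently, for $0<\zeta<z$,
$$\sum_{j\ge1}\Big(\sum_{\beta\text{ irreducible}}\zeta^{|\beta|}\Big)^j\le\sum_n c_n\zeta^n<\infty,$$
so the inner sum is less than $1$. Letting $\zeta\uparrow z$, we conclude that
$$\sum_g I(g)\le1,\qquad B_N=\sum_{j\ge1}I^{*j}.\tag{3}$$

*Step 3: a spectral gap.* We show that there is $\kappa\in(0,1]$ such that
$$\tfrac12\sum_g I(g)\|\phi-g\phi\|_2^2\ge\kappa\|\phi\|_2^2\qquad\text{for all }\phi\in\ell^2(\Gamma).\tag{4}$$

By Lemma 3, some SAW has three pairwise disjoint exits $(\eta_i,g_i)$, $i=1,2,3$. For $i<j$, (2) gives a bridge with displacement $h_{ij}=(g_is)^{-1}g_j$. Its $q$th power is an $N$-bridge with displacement $u_{ij}=h_{ij}^q$. Since $h_{ij}H\subset H$, and hence $h_{ij}^{-1}H^c\subset H^c$, we have
$$u_{ij}H\subset h_{ij}H=(g_is)^{-1}g_jH,\qquad u_{ij}^{-1}H^c\subset h_{ij}^{-1}H^c\subset g_j^{-1}g_iH.$$
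The half-planes $g_iH$ are pairwise disjoint. Therefore

- $u_{12}H$ and $u_{13}H$ are disjoint subsets of $H$;
- $u_{13}^{-1}H^c$ and $u_{23}^{-1}H^c$ are disjoint subsets of $H^c$.

Let $D=\max_{i<j}\|\phi-u_{ij}^{\pm1}\phi\|_2$. For $X\subset\mathbb H^2$, let $\|\phi\|_X$ be the $\ell^2$ norm of $\phi$ restricted to $\{x\in\Gamma:xo\in X\}$. If $X$ is $H$ or $H^c$, one of the two disjoint images $uX\subset X$ above satisfies $\|\phi\|_{uX}\le\|\phi\|_X/\sqrt2$. Then
$$\|\phi\|_X=\|u\phi\|_{uX}\le\|\phi\|_X/\sqrt2+D,$$
so $\|\phi\|_X\le4D$. Hence $\|\phi\|_2\le8D$.

Each $u_{ij}$ is a fixed finite product of elements $g$ with $I(g)>0$. Also $\|\phi-gg'\phi\|_2\le\|\phi-g\phi\|_2+\|\phi-g'\phi\|_2$ and $\|\phi-g^{-1}\phi\|_2=\|\phi-g\phi\|_2$. So $D^2$ is at most a constant times the left side of (4), which proves (4).

*Step 4: conclusion.* By (3) and (4),
$$\langle\phi,I*\phi\rangle=\sum_gI(g)\Big(\|\phi\|_2^2-\tfrac12\|\phi-g\phi\|_2^2\Big)\le(1-\kappa)\|\phi\|_2^2.$$
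Take a nonnegative $\psi\in\ell^2(\Gamma)$ and $0<t<1$. Since $\|I\|\le1$, the function $\phi=\sum_{j\ge0}t^jI^{*j}*\psi$ lies in $\ell^2(\Gamma)$, and $\psi=\phi-tI*\phi$. Hence $\kappa\|\phi\|_2^2\le\langle\phi,\psi\rangle$, which gives $\|\phi\|_2\le\|\psi\|_2/\kappa$. Letting $t\uparrow1$ and using (3), we get $\|B_N\|\le1/\kappa$ by monotone convergence. ∎

## 5. Proof of Theorems 1 and 2

By transitivity we may take $x=o$. Fix $n\ge1$ and a vertex $y$, and put
$$m=\lceil\theta n\rceil,\qquad \chi_n=\sum_{l=0}^{n+L}c_lz^l.$$
By the definition of $\mu_w$, we have $\chi_n=e^{o(n)}$. For each $n$-step SAW $\omega$ from $o$ to $y$, fix $m$ exits as in Lemma 3.

Let $1\le j\le m$. Choose such a walk $\omega$ and $j$ of its fixed exits $(\eta_1,g_1),\dots,(\eta_j,g_j)$, listed in their order along $\omega$. There are $\binom mj c_n(o,y)$ choices. Record:

1. the element $g_1$, and the SAW $\alpha$ that follows $\omega$ from $o$ and leaves along $\eta_1$;
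2. the element $g_j$, and the SAW $\gamma$ that follows $\omega$ backwards from $y$ and leaves along $\eta_j$;
3. the bridges $\beta_1,\dots,\beta_{j-1}$ given by (2) for consecutive exits, with displacements $h_i=(g_is)^{-1}g_{i+1}$;
4. the lengths $|\eta_1|,\dots,|\eta_j|\in\{1,\dots,L\}$.

The record determines the choice. Indeed, the relation $g_{i+1}=g_ish_i$ recovers every $g_i$, and so puts each bridge back in its original position. The lengths then identify the paths $\eta_i$, and what remains is $\omega$.

Give the record the weight $z^{|\alpha|+|\gamma|+\sum_i|\beta_i|}$. Each $\eta_i$ is used twice, so this weight is at least $z^{n+2Lj}$.

We now bound the total weight of all records. Given $\alpha$, there are at most $2d$ possibilities for $g_1$, because $g_1o$ is the endpoint of $\alpha$. So item 1 contributes a factor at most $2d\chi_n$, and so does item 2. Given $g_1$ and $g_j$, the displacements in item 3 satisfy
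$$(sh_1)(sh_2)\cdots(sh_{j-1})=g_1^{-1}g_j.$$
Writing $\delta_s$ for the unit mass at $s$, item 3 therefore contributes at most
$$(\delta_s*B)^{*(j-1)}(g_1^{-1}g_j)\le\|B\|^{j-1}.$$
Item 4 contributes at most $L^j$. Put $A=Lz^{-2L}\max(1,\|B\|)$, which is finite by Proposition 4. We have shown that
$$\binom mj c_n(o,y)\,z^n\le(2d\chi_n)^2A^j.$$
This also holds for $j=0$, since $c_nz^n\le\chi_n$ and $\chi_n\ge1$. Multiply by $(2A)^{-j}$ and sum over $0\le j\le m$ to obtain
$$\Big(1+\frac1{2A}\Big)^{m}c_n(o,y)\,z^n\le8d^2\chi_n^2=e^{o(n)}.$$
The right side does not depend on $y$. So Theorem 2 holds for any $\rho$ with
$$\mu_w\Big(1+\frac1{2A}\Big)^{-\theta}<\rho<\mu_w.$$
Finally, $p_n\le dC\rho^{n-1}$ gives $\mu_p\le\rho<\mu_w$, which is Theorem 1. ∎

## 6. Two consequences

Let $\mathbb P_n$ be the uniform measure on $n$-step SAWs from $o$, and let $\operatorname{dist}_G$ be graph distance.

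**Corollary 5.** *For every $\mathcal H(d,k)$ there are $\varepsilon,b>0$ and $M<\infty$ such that, for all $n\ge0$:*

*(a)* $\mathbb P_n\big(\operatorname{dist}_G(o,\omega(n))\ge\varepsilon n\big)\ge1-e^{-bn}$;

*(b)* $\mu_w^n\le c_n\le M\mu_w^n$.

Part (a) was proved in [12], as was part (b) except for $\mathcal H(3,7)$ and $\mathcal H(7,3)$.

**Proof.** (a) At most $d^{\varepsilon n+1}$ vertices lie within graph distance $\varepsilon n$ of $o$. Theorem 2 and $c_n\ge\mu_w^n$ give
$$\mathbb P_n\big(\operatorname{dist}_G(o,\omega(n))<\varepsilon n\big)\le Cd\,(d^{\varepsilon}\rho/\mu_w)^n.$$
For small $\varepsilon$ and $b$, this is at most $e^{-bn}$ for all $n$ beyond some $n_0\ge1$. Decreasing $\varepsilon$ to at most $1/n_0$ makes the event empty for $n\le n_0$.

(b) Madras and Wu [10] proved that, on any $\mathcal H(d,k)$, a uniform bound $c_n(x,y)\le C\rho^n$ with $\rho<\mu_w$ implies (b); their theorem is restated in [12, Section 3]. Theorem 2 supplies this hypothesis. This is the only place where we use a result of [10]. ∎
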